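\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\XS}{\mathsf X}
\newcommand{\CS}{\mathsf C}
\newcommand{\WS}{\mathsf W}
\newcommand{\xs}{\mathsf x}
\newcommand{\ys}{\mathsf y}
\newcommand{\as}{\mathsf a}
\newcommand{\bs}{\mathsf b}
\newcommand{\es}{\mathsf e}
\newcommand{\hs}{\mathsf h}
\newcommand{\vs}{\mathsf v}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\menge}[2]{\big\{#1\;|\;#2\big\}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
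\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=0pt,topsep=2pt}

\begin{document}

\title{\sffamily The Kadec--Klee Property of Bochner Spaces:\\
Solution to a Problem of Smith and Turett}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smith and Turett asked in 1980 whether $L^p(\mu;\XS)$, $1<p<+\infty$, has the Kadec--Klee property whenever $\XS$ is strictly convex and has that property. By interchanging infimization and integration over a weak$^*$ dual, we show that, for such $\XS$, a weakly convergent sequence with convergent norms converges strongly if and only if it is tight with respect to weakly precompact sets. This gives a positive answer for a class of spaces that includes all isomorphic copies of subspaces of $L^1$, and an exact criterion for Schur spaces with an unconditional basis. We then answer the general question in the negative, with a separable, midpoint locally uniformly rotund dual space that has the Schur property.
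\end{abstract}

\noindent\textbf{MSC:} 46E40, 46B20, 46B03, 49J45

\section{Introduction}

We study the passage from weak to strong convergence for vector-valued integrable mappings, under the following standing hypotheses.

\begin{assumption}\label{a:1}\
\begin{enumerate}[label={\rm[\Alph*]}]
\item $(\XS,\|\cdot\|)$ is a real Banach space with dual $\XS^*$.
\item $(\Omega,\FF,\mu)$ is a complete probability space.
\item $p\in\left]1,+\infty\right[$, and $L^1(\mu;\XS)$ and $L^p(\mu;\XS)$ are the usual Bochner spaces, with norms $\|\cdot\|_1$ and $\|\cdot\|_p$.
\end{enumerate}
\end{assumption}

A Banach space has the \emph{Kadec--Klee property}, also called property (H), if a sequence converges strongly as soon as it converges weakly and its norms converge to the norm of the limit. This property is the standard means of upgrading weak convergence in variational problems and approximation theory. Smith and Turett \cite{Smit80} showed that, unless $\mu$ is purely atomic, $L^p(\mu;\XS)$ can have it only if $\XS$ has it and is strictly convex. They asked about the converse.

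\begin{problem}[Smith--Turett]\label{pb:1}
Suppose that $\XS$ is strictly convex and has the Kadec--Klee property. Does $L^p(\mu;\XS)$ have the Kadec--Klee property?
\end{problem}

Lin and Lin gave a positive answer when $\XS$ contains no copy of $\ell^1$ \cite{Lin85} and, more generally, when every unit vector is a denting point of the unit ball \cite{Lin86}. Versions for K\"othe--Bochner spaces are found in \cite{Cast96,Lin04}. By \cite{Lin88}, the denting condition amounts to strict convexity together with the Kadec--Klee property for \emph{nets}. To our knowledge, the problem as posed, for sequences, has remained open. Our solution rests on two notions.

\begin{definition}\label{d:1}\
\begin{enumerate}
\item Let $\CS\subset\XS$ be closed and convex. An \emph{H-extreme point} of $\CS$ is an extreme point $\xs$ of $\CS$ such that every sequence in $\CS$ which converges weakly to $\xs$ converges strongly.
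\item A sequence $(x_n)_{n\in\NN}$ in $L^1(\mu;\XS)$ is \emph{tight} if, for every $\delta>0$, there exists a sequence $(A_n)_{n\in\NN}$ in $\FF$ such that $\sup_{n\in\NN}\mu(\complement A_n)\leq\delta$ and, for $\mu$-almost every $\omega\in\Omega$, the set
\begin{equation}\label{e:W}
\WS_\omega=\menge{x_n(\omega)}{n\in\NN\text{ and }\omega\in A_n}
\end{equation}
is \emph{weakly precompact}, i.e., each of its sequences has a weakly Cauchy subsequence.
\end{enumerate}
\end{definition}

The first result identifies the only possible obstruction to strong convergence.

\begin{theorem}[tightness principle]\label{t:1}
Let $(x_n)_{n\in\NN}$ converge weakly to $x$ in $L^1(\mu;\XS)$. Suppose that, for $\mu$-almost every $\omega\in\Omega$, $x(\omega)$ is an H-extreme point of a closed convex set $\CS_\omega$ which contains $\{x_n(\omega)\}_{n\in\NN}$. Then
\begin{equation}
\|x_n-x\|_1\to0\quad\Leftrightarrow\quad(x_n)_{n\in\NN}\text{ is tight}.
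\end{equation}
\end{theorem}

The second shows that this obstruction does occur, so that the answer to Problem~\ref{pb:1} is negative.

\begin{theorem}\label{t:2}
There exists a separable dual Banach space $\XS$ with an unconditional basis for which the following hold:
\begin{enumerate}
\item\label{t:2i} $\XS$ has the Schur property, hence the Kadec--Klee property.
\item\label{t:2ii} $\XS$ is midpoint locally uniformly rotund, hence strictly convex.
\item\label{t:2iii} For every atomless $\mu$ and every $p\in\left]1,+\infty\right[$, $L^p(\mu;\XS)$ fails the Kadec--Klee property.
\end{enumerate}
\end{theorem}

Section~\ref{sec:3} contains the proof of Theorem~\ref{t:1}. We solve a minimization problem over $\XS^*$ at each $\omega$, and the interchange rule of B\`ui and Combettes \cite{Bui23} converts these pointwise infima into a single test functional on $L^1(\mu;\XS)$. In Section~\ref{sec:4}, the principle is transferred to $L^p(\mu;\XS)$. It gives a positive answer to Problem~\ref{pb:1} for a class of spaces which contains that of \cite{Lin85}, as well as spaces with nondenting unit vectors. In Section~\ref{sec:5}, we prove that, for Schur spaces with an unconditional basis, tightness of weakly null sequences is exactly what is needed for a positive answer under every renorming. Theorem~\ref{t:2} follows by testing this condition on a variant of a space of Talagrand \cite{Tala83}.

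\section{Notation and background}\label{sec:2}

\subsection{Banach spaces}

We set $\NN=\{0,1,\ldots\}$ and write $\weakly$ and $\to$ for weak and strong convergence. By Mazur's theorem, a sequence converges weakly to $0$ if and only if each of its subsequences has convex combinations of arbitrarily small norm.

The space $\XS$ has the \emph{Schur property} if its weakly convergent sequences converge strongly. In this case every equivalent norm has the Kadec--Klee property, and the weakly precompact sets are the relatively compact ones. The space $\XS$ is \emph{midpoint locally uniformly rotund} if, for every $\xs\in\XS$ and every sequence $(\hs_n)_{n\in\NN}$ in $\XS$,
\begin{equation}
\big[\;\|\xs+\hs_n\|\to\|\xs\|\text{ and }\|\xs-\hs_n\|\to\|\xs\|\;\big]
\quad\Rightarrow\quad\hs_n\to0.
\end{equation}
A \emph{denting point} of a closed convex set is a point which lies in open slices of that set of arbitrarily small diameter.

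\begin{fact}\label{f:1}
Let $\WS$ be a weakly precompact subset of a separable Banach space. Then:
\begin{enumerate}
\item\label{f:1i} $\conv\WS$ is weakly precompact \cite{Rose77}.
\item\label{f:1ii} Every point in the weak closure of $\WS$ is the weak limit of a sequence in $\WS$ \cite{Bour78,Rose77}.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem~4.34]{Alip06}}]\label{f:2}
In a Banach lattice, every disjoint sequence in the solid hull of a relatively weakly compact set converges weakly to $0$.
\end{fact}

\subsection{Bochner spaces}

The complement of $A\in\FF$ is $\complement A$, and its characteristic function is $1_A$. Elements of $L^1(\mu;\XS)$ are identified with measurable, separably valued representatives.

\begin{fact}\label{f:3}\
\begin{enumerate}
\item\label{f:3i} Weakly convergent sequences in $L^1(\mu;\XS)$ are uniformly integrable \cite[Theorem~IV.2.4]{Dies77}.
\item\label{f:3ii} If $\XS$ contains no copy of $\ell^1$, then bounded uniformly integrable subsets of $L^1(\mu;\XS)$ are weakly precompact \cite{Bour79,Pisi78}.
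\end{enumerate}
\end{fact}

\subsection{Interchange of infimization and integration}

Suppose that $\XS$ is separable. Equip $\XS^*$ with the weak$^*$ topology and its Borel $\sigma$-algebra $\mathcal B$. As a countable union of compact metrizable balls, $\XS^*$ is a Souslin locally convex space. Let $\mathcal Y$ be the vector space of norm-bounded measurable mappings from $(\Omega,\FF)$ to $(\XS^*,\mathcal B)$. Each $y\in\mathcal Y$ defines a continuous linear functional $x\mapsto\int_\Omega\pair{x(\cdot)}{y(\cdot)}d\mu$ on $L^1(\mu;\XS)$.

Since weak$^*$ compact sets are norm-bounded, $\mathcal Y$ contains $1_Az$ whenever $A\in\FF$, $z$ is measurable, and $z(A)$ has compact closure. Thus $\mathcal Y$ is \emph{compliant} in the sense of \cite[Definition~4.1]{Bui23}, and \cite[Theorem~5.1 and Example~5.3]{Bui23} specialize as follows. Rules of this type on Souslin locally convex spaces originate in \cite{Vala75}.

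\begin{fact}[interchange rule]\label{f:4}
Suppose that $\XS$ is separable. Let $\varphi\colon\Omega\times\XS^*\to[0,+\infty]$ be $\FF\otimes\mathcal B$-measurable and such that $\varphi(\cdot,0)$ is bounded. Then $\inf\varphi(\cdot,\XS^*)$ is measurable and
\begin{equation}
\inf_{y\in\mathcal Y}\int_\Omega\varphi\big(\omega,y(\omega)\big)\mu(d\omega)
=\int_\Omega\inf_{\ys\in\XS^*}\varphi(\omega,\ys)\,\mu(d\omega).
\end{equation}
\end{fact}

\section{Proof of the tightness principle}\label{sec:3}

We begin with the pointwise analysis, which takes two lemmas.

\begin{lemma}\label{l:1}
Suppose that $0$ is an H-extreme point of a closed convex set $\CS\subset\XS$, and let $\lambda\in\left]0,1/2\right]$. Let $(\as_k)_{k\in\NN}$ and $(\bs_k)_{k\in\NN}$ be sequences in $\CS$ such that $\{\as_k\}_{k\in\NN}$ is weakly precompact and $\lambda\as_k+(1-\lambda)\bs_k\to0$. Then $\as_k\to0$.
\end{lemma}
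\begin{proof}
By passing to subsequences, it is enough to treat the case when $(\as_k)_{k\in\NN}$ is weakly Cauchy. Set $\tau=\lambda/(1-\lambda)\in\left]0,1\right]$. Then $\tau\as_k\in\CS$ and $\tau\as_k+\bs_k\to0$. Take sequences of indices $k_j\to+\infty$ and $l_j\to+\infty$, and set $\mathsf c_j=(\tau\as_{k_j}+\bs_{l_j})/2$. We have
\begin{equation}
\mathsf c_j\in\CS\quad\text{and}\quad
\mathsf c_j-\frac{\tau}{2}(\as_{k_j}-\as_{l_j})\to0.
\end{equation}
Hence $\mathsf c_j\weakly0$ and, since $0$ is H-extreme, $\mathsf c_j\to0$. Therefore $\as_{k_j}-\as_{l_j}\to0$, which shows that $(\as_k)_{k\in\NN}$ is a Cauchy sequence. Its limit $\as$ satisfies $\tau\as\in\CS$ and $-\tau\as=\lim\bs_k\in\CS$. Since $0$ is an extreme point of $\CS$, we obtain $\as=0$.
\end{proof}

\begin{lemma}\label{l:2}
Suppose that $\XS$ is separable and that $0$ is an H-extreme point of a closed convex set $\CS\subset\XS$. Let $\WS\subset\CS$ be weakly precompact and set $\psi\colon\xs\mapsto1_\WS(\xs)\min\{\|\xs\|,1\}$. Then
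\begin{equation}\label{e:l2}
\inf_{\ys\in\XS^*}\,\sup_{\xs\in\CS}\big(\psi(\xs)-\pair{\xs}{\ys}\big)=0.
\end{equation}
\end{lemma}
\begin{proof}
Taking $\xs=0$ shows that each supremum is nonnegative. Now fix $\varepsilon\in\left]0,1/2\right]$ and set
\begin{equation}
\mathsf D=\conv\menge{(\xs,\xi)\in\CS\times\RR}{\xi\leq\psi(\xs)}
\quad\text{and}\quad
\mathsf V=\menge{\xs\in\WS}{\|\xs\|\geq\varepsilon}.
\end{equation}
We claim that $(0,3\varepsilon)\notin\overline{\mathsf D}$. Suppose otherwise. Then there exist finitely supported probability measures $(\nu_k)_{k\in\NN}$ on $\CS$ whose barycenters converge strongly to $0$ and which satisfy $\int\psi\,d\nu_k>2\varepsilon$. Since $\psi\leq\varepsilon+1_{\mathsf V}$, we have $\nu_k(\mathsf V)>\varepsilon$.

No sequence in $\mathsf V$ converges weakly to $0$, because $0$ is H-extreme. By Fact~\ref{f:1}\ref{f:1ii}, $0$ is therefore not in the weak closure of $\mathsf V$. Hence there exist $\ys_1,\ldots,\ys_m$ in $\XS^*$ such that $\mathsf V$ is the union of the sets $\mathsf V_i=\menge{\xs\in\mathsf V}{\pair{\xs}{\ys_i}\geq1}$. Set $\lambda=\varepsilon/m$. After passing to a subsequence, we can fix $i$ such that $(\forall k\in\NN)$ $\nu_k(\mathsf V_i)\geq\lambda$.

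Let $\nu_k'$ be the normalized restriction of $\nu_k$ to $\mathsf V_i$. Then $\nu_k''=(\nu_k-\lambda\nu_k')/(1-\lambda)$ is a probability measure on $\CS$. The barycenters $\as_k$ of $\nu_k'$ and $\bs_k$ of $\nu_k''$ satisfy
\begin{equation}
\as_k\in\conv\WS,\quad\bs_k\in\CS,\quad
\pair{\as_k}{\ys_i}\geq1,\quad\text{and}\quad
\lambda\as_k+(1-\lambda)\bs_k\to0.
\end{equation}
In view of Fact~\ref{f:1}\ref{f:1i}, this contradicts Lemma~\ref{l:1}, and the claim is proved.

The separation theorem now provides $(\ys,\beta)\in\XS^*\times\RR$ such that
\begin{equation}
\sup_{(\xs,\xi)\in\mathsf D}\big(\beta\xi-\pair{\xs}{\ys}\big)<3\varepsilon\beta.
\end{equation}
Since $(0,0)\in\mathsf D$, we have $\beta>0$. Thus $\sup_{\xs\in\CS}(\psi(\xs)-\pair{\xs}{\ys/\beta})<3\varepsilon$, and \eqref{e:l2} follows by letting $\varepsilon\downarrow0$.
\end{proof}

The interchange rule turns such pointwise information into an asymptotic estimate.

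\begin{proposition}\label{p:1}
Suppose that $\XS$ is separable and that $x_n\weakly0$ in $L^1(\mu;\XS)$. Let $(\varrho_n)_{n\in\NN}$ be measurable functions from $\Omega$ to $[0,1]$ and set
\begin{equation}\label{e:phi}
\varphi\colon\Omega\times\XS^*\to[0,+\infty]\colon
(\omega,\ys)\mapsto\sup_{n\in\NN}\,
\max\big\{\varrho_n(\omega)-\pair{x_n(\omega)}{\ys},0\big\}.
\end{equation}
Then
\begin{equation}
\limsup_{n\to+\infty}\int_\Omega\varrho_nd\mu
\leq\int_\Omega\inf_{\ys\in\XS^*}\varphi(\omega,\ys)\,\mu(d\omega).
\end{equation}
\end{proposition}
\begin{proof}
Each $x_n$ is a pointwise limit of simple mappings, so $(\omega,\ys)\mapsto\pair{x_n(\omega)}{\ys}$ is $\FF\otimes\mathcal B$-measurable. The same is then true of $\varphi$, and $\varphi(\cdot,0)\leq1$. For every $y\in\mathcal Y$ and every $n\in\NN$,
\begin{equation}
\int_\Omega\varrho_nd\mu\leq
\int_\Omega\varphi\big(\cdot,y(\cdot)\big)d\mu
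+\int_\Omega\pair{x_n(\cdot)}{y(\cdot)}d\mu,
\end{equation}
and the last term tends to $0$. We conclude by taking the limit superior, infimizing over $y\in\mathcal Y$, and applying Fact~\ref{f:4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Tightness is unaffected by subtracting a fixed mapping, so we may assume that $x=0$. The mappings $(x_n)_{n\in\NN}$ take their values in a closed separable subspace. Upon intersecting the sets $\CS_\omega$ with it, we may also assume that $\XS$ is separable. Let $\delta>0$.

Suppose that $\|x_n\|_1\to0$ and set $A_n=[\,\|x_n(\cdot)\|\leq\|x_n\|_1/\delta\,]$. Markov's inequality gives $\mu(\complement A_n)\leq\delta$, and the sets \eqref{e:W} are relatively compact. Hence $(x_n)_{n\in\NN}$ is tight.

Conversely, suppose that $(x_n)_{n\in\NN}$ is tight, and take $(A_n)_{n\in\NN}$ and $(\WS_\omega)_{\omega\in\Omega}$ as in Definition~\ref{d:1}. Set $\varrho_n=1_{A_n}\min\{\|x_n(\cdot)\|,1\}$ and define $\varphi$ by \eqref{e:phi}. For almost every $\omega\in\Omega$, we have $\{0\}\cup\{x_n(\omega)\}_{n\in\NN}\subset\CS_\omega$ and $1_{A_n}(\omega)\leq1_{\WS_\omega}(x_n(\omega))$. Therefore
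\begin{equation}
(\forall\ys\in\XS^*)\quad
\varphi(\omega,\ys)\leq\sup_{\xs\in\CS_\omega}
\big(1_{\WS_\omega}(\xs)\min\{\|\xs\|,1\}-\pair{\xs}{\ys}\big),
\end{equation}
and Lemma~\ref{l:2} yields $\inf\varphi(\omega,\XS^*)=0$. It follows from Proposition~\ref{p:1} that $\int_\Omega\varrho_nd\mu\to0$. Consequently,
\begin{equation}
\limsup_{n\to+\infty}\int_\Omega\min\big\{\|x_n(\cdot)\|,1\big\}d\mu\leq\delta.
\end{equation}
Since $\delta$ is arbitrary, $x_n\to0$ in measure. Fact~\ref{f:3}\ref{f:3i} and Vitali's theorem then give $\|x_n\|_1\to0$.
\end{proof}

\begin{remark}\label{r:1}
Theorem~\ref{t:1} and its proof relate to earlier work as follows.
\begin{enumerate}
\item In finite dimension, extreme points are H-extreme and bounded sequences are tight. One recovers the theorem of Visintin \cite{Visi84}; see also \cite{Bald86}.
\item In \cite{Rzez92}, strong convergence is obtained in Banach spaces when $x(\omega)$ is a denting point. Tightness conditions built on compact or weakly compact sets are familiar in this context; see \cite{Amra92}. Definition~\ref{d:1} is modeled on them.
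\item The argument of Lemma~\ref{l:1} goes back to Kadets \cite{Kade82}. Lemma~\ref{l:2} localizes to weakly precompact sets the denting theorem of \cite{Lin85}.
\item The spaces left open by \cite{Lin85} contain $\ell^1$, so their duals are not norm separable. This is why we need an interchange rule with values in a Souslin space rather than in a separable Banach space.
\end{enumerate}
\end{remark}

\section{Bochner spaces with the Kadec--Klee property}\label{sec:4}

In $L^p(\mu;\XS)$, the tightness principle takes the following form.

\begin{theorem}\label{t:3}
Suppose that $\XS$ is strictly convex and has the Kadec--Klee property. Suppose also that $x_n\weakly x$ in $L^p(\mu;\XS)$ and that $\|x_n\|_p\to\|x\|_p$. Then $\|x_n-x\|_p\to0$ if and only if $(x_n)_{n\in\NN}$ is tight.
\end{theorem}
\begin{proof}
If $\|x_n-x\|_p\to0$, then $\|x_n-x\|_1\to0$, and tightness follows as in the proof of Theorem~\ref{t:1}.

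Conversely, suppose that $(x_n)_{n\in\NN}$ is tight. Set $\varrho_n=\|x_n(\cdot)\|$ and $\varrho=\|x(\cdot)\|$. Then $\|\varrho_n\|_p\to\|\varrho\|_p$ and
\begin{equation}
\liminf\|\varrho_n+\varrho\|_p\geq\liminf\|x_n+x\|_p\geq2\|\varrho\|_p.
\end{equation}
By uniform convexity of $L^p(\mu;\RR)$, $\|\varrho_n-\varrho\|_p\to0$. Define $z_n=(\varrho/\varrho_n)x_n$ on $[\varrho_n>\varrho]$ and $z_n=x_n$ elsewhere. Then
\begin{equation}\label{e:z}
\|z_n(\cdot)\|\leq\varrho\quad\text{and}\quad
\|z_n-x_n\|_p\leq\|\varrho_n-\varrho\|_p\to0.
\end{equation}
In particular, $z_n\weakly x$ in $L^1(\mu;\XS)$. Moreover, $(z_n)_{n\in\NN}$ is tight, since $[0,1]\WS$ is weakly precompact whenever $\WS$ is.

Let $\CS_\omega$ be the closed ball with center $0$ and radius $\varrho(\omega)$. By strict convexity, $x(\omega)$ is an extreme point of $\CS_\omega$. By the Kadec--Klee property and the weak lower semicontinuity of the norm, it is H-extreme. Theorem~\ref{t:1} thus gives $\|z_n-x\|_1\to0$. In view of \eqref{e:z}, dominated convergence yields $\|z_n-x\|_p\to0$ and, in turn, $\|x_n-x\|_p\to0$.
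\end{proof}

Tightness depends only on the isomorphism class of $\XS$. We can therefore answer Problem~\ref{pb:1} for all the norms of a given space at once.

\begin{example}\label{ex:1}
Let $\mathsf Z$ be a Banach space which contains no copy of $\ell^1$, and let $\nu$ be a probability measure. Suppose that $\XS$ is isomorphic to a subspace of $L^1(\nu;\mathsf Z)$, is strictly convex, and has the Kadec--Klee property. Then $L^p(\mu;\XS)$ has the Kadec--Klee property.
\end{example}
\begin{proof}
By Theorem~\ref{t:3}, it suffices to show that every weakly convergent sequence $(x_n)_{n\in\NN}$ in $L^1(\mu;\XS)$ is tight. For this purpose, we may assume that $\XS=L^1(\nu;\mathsf Z)$, so that $L^1(\mu;\XS)=L^1(\mu\otimes\nu;\mathsf Z)$. By Fact~\ref{f:3}\ref{f:3i} and the de la Vall\'ee Poussin criterion, there exist $M>0$ and an increasing convex function $\Phi\colon\left[0,+\infty\right[\to\left[0,+\infty\right[$ such that $\Phi(t)/t\to+\infty$ as $t\to+\infty$ and
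\begin{equation}
(\forall n\in\NN)\quad\int_\Omega\Theta\big(x_n(\cdot)\big)d\mu\leq M,
\quad\text{where}\quad
\Theta\colon\xs\mapsto\int\Phi\big(\|\xs(\cdot)\|_{\mathsf Z}\big)d\nu.
\end{equation}
Let $\delta>0$ and set $A_n=[\Theta(x_n(\cdot))\leq M/\delta]$. Then $\mu(\complement A_n)\leq\delta$, and the sets \eqref{e:W} lie in $\menge{\xs\in\XS}{\Theta(\xs)\leq M/\delta}$. This set is bounded and uniformly integrable, hence weakly precompact by Fact~\ref{f:3}\ref{f:3ii}.
\end{proof}

\begin{example}\label{ex:2}
For every equivalent strictly convex norm on $\XS=\ell^1$, $L^p(\mu;\XS)$ has the Kadec--Klee property.
\end{example}
\begin{proof}
The space $\ell^1$ has the Schur property and embeds in $L^1([0,1];\RR)$. Hence Example~\ref{ex:1} applies.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item When $\nu$ is a Dirac measure, Example~\ref{ex:1} is the result of \cite{Lin85}. When $\mathsf Z=\RR$, it covers all isomorphic copies of subspaces of $L^1$.
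\item Example~\ref{ex:2} is not a consequence of \cite{Lin86}. Indeed, consider the strictly convex norm
\[
\nn{\xs}=\max\Big\{|\xs(0)|,\sum_{j\geq1}|\xs(j)|\Big\}+\|\xs\|_{\ell^2}
\]
and the vectors $\hs_n=(\es_1+\cdots+\es_n)/n$. Then $\nn{\es_0\pm\hs_n}\to\nn{\es_0}=2$, whereas $\nn{\hs_n}\geq1$. Thus $\es_0/2$ is not a denting point of the unit ball.
\end{enumerate}
\end{remark}

\section{Bochner spaces without the Kadec--Klee property}\label{sec:5}

We now show that a failure of tightness can be turned into a failure of the Kadec--Klee property, and then that tightness can fail in a Schur space.

\subsection{A renorming}

\begin{notation}\label{n:1}
Suppose that $\XS$ has a normalized $1$-unconditional basis $(\es_j)_{j\in\NN}$, and order $\XS$ coordinatewise. Given $\xs=\sum_{j\in\NN}\xs(j)\es_j$, we denote its modulus by $|\xs|$ and its negative part by $\xs^-$. For every $k\in\NN$, set $R_k\xs=\sum_{j>k}\xs(j)\es_j$ and $\mathsf q_k(\xs)=\|(R_k\xs)^-\|$. Finally, set
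\begin{equation}\label{e:q}
\mathsf q(\xs)=\bigg(\max\big\{2\xs(0),\|R_0\xs\|\big\}^2
+\sum_{k\in\NN}\frac{\mathsf q_k(\xs)^2}{2^{k+1}}
+\sum_{j\in\NN}\frac{\xs(j)^2}{2^j}\bigg)^{1/2}
\end{equation}
and $\nn{\xs}=\max\{\mathsf q(\xs),\mathsf q(-\xs)\}$.
\end{notation}

\begin{lemma}\label{l:3}
In the setting of Notation~\ref{n:1}, the following hold:
\begin{enumerate}
\item\label{l:3i} $\nn{\cdot}$ is an equivalent norm on $\XS$.
\item\label{l:3ii} $\nn{\cdot}$ is midpoint locally uniformly rotund.
\item\label{l:3iii} Let $k\in\NN$ and let $\vs\in\XS$ be such that $\vs\geq0$, $\|\vs\|\leq1$, and $R_k\vs=\vs$. Then
$\nn{\es_0}^2=5\leq\nn{\es_0+\vs}^2\leq5+2^{-k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:3i}: Each term in \eqref{e:q} is the square of a nonnegative sublinear function, so $\mathsf q$ is sublinear. In addition, $\|\xs\|/2\leq\max\{|\xs(0)|,\|R_0\xs\|\}\leq\mathsf q(\xs)\leq\sqrt7\,\|\xs\|$.

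\ref{l:3ii}: Suppose that $\nn{\xs\pm\hs_n}\to\nn{\xs}$. Replacing $\xs$ by $-\xs$ if necessary, we may assume that $\nn{\xs}=\mathsf q(\xs)$. Then
\begin{equation}
\limsup_{n\to+\infty}
\big(\mathsf q(\xs+\hs_n)^2+\mathsf q(\xs-\hs_n)^2-2\mathsf q(\xs)^2\big)\leq0.
\end{equation}
By convexity, each term in \eqref{e:q} makes a nonnegative contribution to this second difference. Each contribution therefore tends to $0$. In particular,
\begin{equation}\label{e:m}
(\forall j\in\NN)\;\;\hs_n(j)\to0
\quad\text{and}\quad
(\forall k\in\NN)\;\;\limsup_{n\to+\infty}\mathsf q_k(\xs\pm\hs_n)
\leq\sqrt2\,\mathsf q_k(\xs).
\end{equation}
On the other hand, for every $k\in\NN$,
\begin{equation}
\|R_k\hs_n\|\leq\mathsf q_k(\hs_n)+\mathsf q_k(-\hs_n)
\leq\mathsf q_k(\xs+\hs_n)+\mathsf q_k(\xs-\hs_n)+2\mathsf q_k(-\xs).
\end{equation}
Since $\mathsf q_k(\pm\xs)\leq\|R_k\xs\|$, we infer from \eqref{e:m} that $\limsup\|\hs_n\|\leq5\|R_k\xs\|$. Letting $k\to+\infty$ gives $\hs_n\to0$.

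\ref{l:3iii}: We have $\mathsf q(\es_0+\vs)^2=5+\sum_{j>k}2^{-j}\vs(j)^2\in[5,5+2^{-k}]$ and $\mathsf q(-\es_0-\vs)^2\leq1+1+2<5$. The case $\vs=0$ gives $\nn{\es_0}^2=5$.
\end{proof}

\begin{proposition}\label{p:2}
In the setting of Notation~\ref{n:1}, suppose that some weakly null sequence $(u_n)_{n\in\NN}$ in $L^1(\mu;\XS)$ is not tight. Then $L^p(\mu;(\XS,\nn{\cdot}))$ fails the Kadec--Klee property.
\end{proposition}
\begin{proof}
Below, $\|\cdot\|_1$ and $\|\cdot\|_p$ refer to the original norm of $\XS$. Set
\begin{equation}
\eta=\inf_{k\in\NN}\,\sup_{n\in\NN}\|R_ku_n\|_1.
\end{equation}
We first show that $\eta>0$. Suppose that $\eta=0$, let $\delta>0$, and take $c>\sup_{n\in\NN}\|u_n\|_1$. For every $i\geq1$, choose $l_i\in\NN$ such that $\sup_{n\in\NN}\|R_{l_i}u_n\|_1\leq4^{-i}\delta$. The set
\begin{equation}
\mathsf K=\menge{\xs\in\XS}{\|\xs\|\leq c/\delta\text{ and }
(\forall i\geq1)\;\|R_{l_i}\xs\|\leq2^{-i}}
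\end{equation}
is compact, and Markov's inequality gives $\mu([u_n\notin\mathsf K])\leq2\delta$ for every $n\in\NN$. Hence $(u_n)_{n\in\NN}$ is tight, a contradiction.

For each fixed $n\in\NN$, $\|R_ku_n\|_1\to0$ as $k\to+\infty$. We can therefore construct recursively integers $0=k_0<k_1<\cdots$ and $(n_i)_{i\in\NN}$ such that the mappings $w_i=(R_{k_i}-R_{k_{i+1}})u_{n_i}$ satisfy $\|w_i\|_1>\eta/2$. By Fact~\ref{f:3}\ref{f:3i}, there exists $M>0$ such that, with $B_n=[\,\|u_n(\cdot)\|\leq M\,]$, we have $\sup_{n\in\NN}\|1_{\complement B_n}u_n\|_1\leq\eta/4$. Set $v_i=M^{-1}1_{B_{n_i}}|w_i|$. Then
\begin{equation}\label{e:v}
(\forall i\in\NN)\quad
v_i\geq0,\quad\|v_i(\cdot)\|\leq1,\quad R_iv_i=v_i,\quad\text{and}\quad
\|v_i\|_p\geq\|v_i\|_1\geq\frac{\eta}{4M}.
\end{equation}
In the Banach lattice $L^1(\mu;\XS)$, $(v_i)_{i\in\NN}$ is a disjoint sequence in the solid hull of $\{u_n/M\}_{n\in\NN}$. By Fact~\ref{f:2}, it converges weakly to $0$. Every convex combination $v$ of its terms satisfies $\|v\|_p^p\leq\|v\|_1$, so Mazur's theorem shows that $v_i\weakly0$ in $L^p(\mu;\XS)$ as well.

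Let $x$ be the constant mapping with value $\es_0$, and set $x_i=x+v_i$. Then $x_i\weakly x$ in $L^p(\mu;(\XS,\nn{\cdot}))$. By Lemma~\ref{l:3}\ref{l:3iii}, $\nn{x_i(\cdot)}\to\nn{x(\cdot)}$ uniformly on $\Omega$, so the norms converge. However, \eqref{e:v} rules out strong convergence.
\end{proof}

Together with the tightness principle, this gives an exact criterion.

\begin{theorem}\label{t:4}
Suppose that $\XS$ has the Schur property and an unconditional basis. Then the following are equivalent:
\begin{enumerate}
\item\label{t:4i} Every weakly null sequence in $L^1(\mu;\XS)$ is tight.
\item\label{t:4ii} For every equivalent strictly convex norm on $\XS$, $L^p(\mu;\XS)$ has the Kadec--Klee property.
\item\label{t:4iii} For every equivalent midpoint locally uniformly rotund norm on $\XS$, $L^p(\mu;\XS)$ has the Kadec--Klee property.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{t:4i}$\Rightarrow$\ref{t:4ii}: If $x_n\weakly x$ in $L^p(\mu;\XS)$, then $(x_n-x)_{n\in\NN}$ is tight, and so is $(x_n)_{n\in\NN}$. Since every equivalent norm on $\XS$ has the Kadec--Klee property, Theorem~\ref{t:3} applies.

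\ref{t:4ii}$\Rightarrow$\ref{t:4iii}: Midpoint locally uniformly rotund norms are strictly convex.

\ref{t:4iii}$\Rightarrow$\ref{t:4i}: Renorm $\XS$ so that the basis is $1$-unconditional, normalize the basis, and combine Lemma~\ref{l:3} with Proposition~\ref{p:2}.
\end{proof}

\subsection{A Schur space in which tightness fails}

Set $T_m=\{0,1\}^m$ and $T=\bigcup_{m\in\NN}T_m$, and write $s\preccurlyeq t$ if $s$ is an initial segment of $t$. Let $c_{00}(T)$ be the space of finitely supported real functions on $T$, with unit vectors $(\es_t)_{t\in T}$. For $\as$ and $\xs$ in $c_{00}(T)$ and $s\in T$, define
\begin{equation}
\as^\sharp(s)=\max_{s\preccurlyeq t}|\as(t)|,\quad
\|\as\|_\circ=\sup_{m\in\NN}\sum_{s\in T_m}\as^\sharp(s),\quad\text{and}\quad
\|\xs\|=\sup_{\|\as\|_\circ\leq1}\sum_{t\in T}\xs(t)\as(t).
\end{equation}
Let $\mathsf E$ be the completion of $(c_{00}(T),\|\cdot\|)$. The norm $\|\cdot\|_\circ$ is monotone with respect to $|\as|$, it dominates the supremum norm, and $\|\es_t\|_\circ=1$. Hence $(\es_t)_{t\in T}$ is a normalized $1$-unconditional basis of $\mathsf E$.

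\begin{lemma}\label{l:4}
The following hold:
\begin{enumerate}
\item\label{l:4i} $\mathsf E$ has the Schur property.
\item\label{l:4ii} If $\mu$ is atomless, then some weakly null sequence in $L^1(\mu;\mathsf E)$ is not tight.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:4i}: Suppose not. A gliding hump argument then produces integers $0\leq m_{-1}<m_0<m_1<\cdots$ and a weakly null sequence $(\xs_i)_{i\in\NN}$ such that $\|\xs_i\|>1$ and $\xs_i$ is supported in the levels $T_m$ with $m_{i-1}<m\leq m_i$. Choose $\as_i$, supported in the same levels, such that
\begin{equation}\label{e:a}
\|\as_i\|_\circ\leq1\quad\text{and}\quad\sum_{t\in T}\xs_i(t)\as_i(t)>1.
\end{equation}
After passing to a subsequence, $(\as_i^\sharp)_{i\in\NN}$ converges pointwise on $T$ to a function $\alpha\geq0$, and $\sum_{s\in T_m}\alpha(s)\leq1$ for every $m\in\NN$. Each level is finite, so a further extraction ensures that
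\begin{equation}\label{e:al}
(\forall i\in\NN)(\forall l>i)(\forall m\leq m_i)(\forall s\in T_m)\quad
\as_l^\sharp(s)\leq\alpha(s)+2^{-m}.
\end{equation}
Fix $L\in\NN$ and set $\bs=\as_0+\cdots+\as_L$. Since the supports are disjoint, $\bs^\sharp=\max_{l\leq L}\as_l^\sharp$. Let $m\in\NN$ and let $i$ be the smallest index in $\NN$ such that $m\leq m_i$. For $l<i$, $\as_l^\sharp$ vanishes on $T_m$. Hence \eqref{e:al} yields
\begin{equation}
\sum_{s\in T_m}\bs^\sharp(s)\leq
\sum_{s\in T_m}\big(\as_i^\sharp(s)+\alpha(s)+2^{-m}\big)\leq3.
\end{equation}
Thus $\|\bs\|_\circ\leq3$, regardless of $L$. The pointwise sum $\sum_{l\in\NN}\as_l$ therefore defines a continuous linear functional on $\mathsf E$. By \eqref{e:a}, it exceeds $1$ at every $\xs_i$, which contradicts $\xs_i\weakly0$.

\ref{l:4ii}: Since $\mu$ is atomless, there exist independent random variables $(\gamma_n)_{n\in\NN}$ on $\Omega$ such that $\gamma_n$ is uniformly distributed on $T_n$. Set $u_n\colon\omega\mapsto\es_{\gamma_n(\omega)}$.

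Take integers $m=n_1<\cdots<n_N$. The initial segments of length $m$ of $\gamma_{n_1},\ldots,\gamma_{n_N}$ are independent and uniformly distributed on $T_m$. Outside a set of measure at most $N^22^{-m}$, they are pairwise distinct. For such $\omega$,
\begin{equation}
\big(\forall\as\in c_{00}(T)\big)\quad
\sum_{i=1}^N\big|\as\big(\gamma_{n_i}(\omega)\big)\big|
\leq\sum_{s\in T_m}\as^\sharp(s)\leq\|\as\|_\circ,
\end{equation}
whence $\|\sum_{i=1}^Nu_{n_i}(\omega)\|\leq1$. Consequently,
\begin{equation}
\bigg\|\frac1N\sum_{i=1}^Nu_{n_i}\bigg\|_1\leq\frac1N+\frac{N^2}{2^{n_1}}.
\end{equation}
Every subsequence of $(u_n)_{n\in\NN}$ thus has convex combinations of arbitrarily small norm, so $u_n\weakly0$.

Finally, let $(A_n)_{n\in\NN}$ be any sequence in $\FF$ such that $\sup_{n\in\NN}\mu(\complement A_n)\leq1/2$. The points $\omega$ which belong to infinitely many $A_n$ form a set of measure at least $1/2$. For each of them, $\menge{u_n(\omega)}{n\in\NN\text{ and }\omega\in A_n}$ consists of infinitely many basis vectors. This set is not relatively compact and, by \ref{l:4i}, it is not weakly precompact. Hence $(u_n)_{n\in\NN}$ is not tight.
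\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Enumerate $T$, apply Notation~\ref{n:1} to $\mathsf E$, and set $\XS=(\mathsf E,\nn{\cdot})$. This space is separable, has an unconditional basis, and does not depend on $\mu$ or $p$. Property~\ref{t:2i} follows from Lemmas~\ref{l:4}\ref{l:4i} and \ref{l:3}\ref{l:3i}. Property~\ref{t:2ii} is Lemma~\ref{l:3}\ref{l:3ii}. Property~\ref{t:2iii} follows from Lemma~\ref{l:4}\ref{l:4ii} and Proposition~\ref{p:2}.

It remains to show that $\XS$ is a dual space. A Schur space contains no copy of $c_0$, so the basis is boundedly complete \cite[Theorem~1.c.10]{Lind77}. Furthermore, each term in \eqref{e:q} is lower semicontinuous for the topology of coordinatewise convergence. The closed unit ball of $\XS$ is therefore compact for this Hausdorff locally convex topology. By the Dixmier--Ng theorem \cite{Ng71}, $\XS$ is isometric to a dual space.
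\end{proof}

\begin{remark}
We close with comments on the origin and scope of these results.
\begin{enumerate}
\item The space $\mathsf E$ is a variant of the Schur space which Talagrand introduced in \cite{Tala83} to study the Dunford--Pettis property of $L^1(\mu;\XS)$. Rodr\'iguez \cite{Rodr17} showed that, for a separable Schur space $\XS$, weakly compact subsets of $L^1(\mu;\XS)$ need not be uniformly concentrated on weakly compact subsets of $\XS$. Lemma~\ref{l:4} is a self-contained version of these ideas. As far as we know, its connection with Problem~\ref{pb:1} is new, as are Lemma~\ref{l:3} and Theorem~\ref{t:4}.
\item A separable dual space has the Radon--Nikod\'ym property. By Theorem~\ref{t:2}, tightness cannot be dropped from Theorem~\ref{t:3} even if this property and midpoint local uniform rotundity are both assumed.
\item The Kadec--Klee property passes to subspaces. Hence Theorem~\ref{t:2}\ref{t:2iii} holds for every measure with an atomless part of finite nonzero mass.
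\item Theorem~\ref{t:4} concerns Schur spaces with an unconditional basis. We do not have an isomorphic description of all the Banach spaces for which Problem~\ref{pb:1} has a positive answer under every renorming.
\end{enumerate}
\end{remark}

\end{document}
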